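\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cmbar}{\overline{\mathcal{M}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fall}[2]{#1^{\underline{#2}}}

\begin{document}
\title{The Hurwitz generating series and Hodge integrals modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goulden, Jackson and Vakil proved that the generating series $H_g$ for Hurwitz
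numbers of genus $g\ge2$ is a rational function of certain Lagrangian variables,
with Hodge integrals as its constants. We strengthen this theorem
arithmetically. The normalized coefficients of the rooted series
$x\,\partial H_g/\partial x$ have least common denominator
$\prod_\ell \ell^{\lfloor 2g/(\ell-1)\rfloor}$, which is exponentially smaller
than that of the constants. The constants of all genera together have a rational
Lagrangian form of their own modulo every prime power, once an explicit factor
is removed.

Modulo a prime $\ell$ the genus expansion is periodic: an explicit substitution
recovers the leading $\ell$-adic digits in genus $g$ from the genus
$g \bmod (\ell-1)/2$. For $\ell\ge5$ the same is true of the Gromov--Witten
potential of a point. As examples we give congruences for simple Hurwitz numbers
and for descendant integrals in every genus.
\end{abstract}

\maketitle
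\tableofcontents

\section{Introduction}

The Hurwitz number $H^g_\al$ is the weighted count of connected genus $g$ covers
of the sphere with ramification profile $\al$ over one point and simple
branching over the appropriate number of other fixed points. The formula of
Ekedahl, Lando, Shapiro and Vainshtein \cite{elsv} writes it in terms of
integrals of $\psi$-classes and one $\la$-class over the moduli space
$\cmbar_{g,n}$ of stable curves.

From this formula Goulden, Jackson and Vakil \cite{gjv} deduced a structure
theorem, recalled below as Theorem~\ref{GJV}. The generating series $H_g$ is a
rational function of finitely many series defined by Lagrange inversion, and its
constants $K^g_\theta$ are Hodge integrals up to sign. The constants with no
$\la$-class are those of the Itzykson--Zuber ansatz \cite{iz} for the
Gromov--Witten potential of a point.

That theorem is a statement over $\Q$, and it requires a new table of constants
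in each genus. We find its optimal integral form, and show that $\ell$-adically
the tables for different genera fit into closed formulas.

\subsection{Denominators and congruences}
The structure theorem has analogues for monotone Hurwitz numbers \cite{ggn} and
bipartite maps \cite{cf}. The underlying polynomiality has been proved without
geometry \cite{dkoss} and extended to double Hurwitz numbers \cite{bdklm}. These
are results in characteristic zero.

Arithmetic work has concentrated on common denominators. Itzykson and Zuber
\cite{iz} introduced the common denominator of the descendant integrals of genus
$g$. Liu and Xu \cite{lx} conjectured its value and found its $2$-part. The
closest result to ours is the recent theorem of Holmes \cite{ho}, that the least
common denominator of all genus $g$ Hodge integrals is the Minkowski number
$M_g$. We shall compare it with the denominator $\mu_g$ of the Todd polynomial
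of degree $2g$:
\[
M_g=\prod_{\ell\text{ prime}}\ell^{\sum_{k\ge0}\lfloor 2g/(\ell^k(\ell-1))\rfloor},
\qquad
\mu_g=\prod_{\ell\text{ prime}}\ell^{\lfloor 2g/(\ell-1)\rfloor}.
\]
For $g=1,2,3$ these are $M_g=24,\ 5760,\ 2903040$ and $\mu_g=12,\ 720,\ 60480$,
and in general $2^g\mu_g$ divides $M_g$. Our main subject is the numerators. We
know of no earlier congruences of the kind proved here.

\subsection{Organization of the paper}
Section~\ref{background} contains the notation and the combinatorial tools.
Section~\ref{structure} contains three groups of results.

First, Holmes's theorem shows that $M_g$ clears the denominators of the
normalized Hurwitz numbers of genus $g$. Theorem~\ref{integral} shows that
$\mu_g$ already does so, for rooted covers and for all covers with at least three
poles, and that no smaller number does.

Second, we sum the constants $K^g_\theta$ over the genus. Theorem~\ref{rational}
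states that modulo any prime power $\ell^N$ the $n$-point series of Hodge
integrals, divided by the product of the one-point series, is a rational
function of the Lagrangian variables $a_i=z_i+Ta_i^\ell$, where $T$ marks the
genus. This covers every constant in every genus, to any $\ell$-adic precision.
When $\ell-1$ divides $2g$, the answer modulo $\ell$ is a sum over trees
(Theorem~\ref{treeformula}).

Third, we prove genus reduction formulas for Hurwitz numbers
(Theorem~\ref{redH}) and for descendant integrals (Theorem~\ref{redF}). Modulo
$\ell$, only the constants of genus less than $(\ell-1)/2$ are needed in either.
Section~\ref{apps} restates the first of these as a substitution in
Theorem~\ref{GJV}, gives examples, and records what we have not proved.

\subsection{For combinatorialists}
From geometry we take without proof the formula \eqref{elsv} of \cite{elsv}, the
string equation, and (for Theorem~\ref{redF} only) Buryak's formula
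\eqref{buryak}. We also use the operator form \eqref{operator} of the character
formula for Hurwitz numbers. From number theory we use Stickelberger's
congruence for factorials, and Dwork's theorem \cite{dw} that
$\exp(\varpi(X-X^\ell))$ has $\ell$-adic radius of convergence greater than $1$
when $\varpi^{\ell-1}=-\ell$.

\section{Background}\label{background}

\subsection{Algebraic notation}
Let $z=(z_1,\dots,z_n)$ and $y=(y_1,\dots,y_n)$ be indeterminates. Write
$z_I=\sum_{i\in I}z_i$, $Z=z_1+\dots+z_n$ and $y_{ij}=y_i-y_j$, and put
\[
\fall{x}{k}=x(x-1)\cdots(x-k+1),\qquad
\varsigma(x)=e^{x/2}-e^{-x/2},\qquad S(x)=\varsigma(x)/x .
\]

Fix a prime $\ell$. For a polynomial $f$ over $\Q$, let $v(f)$ be the least
$\ell$-adic valuation of its coefficients. By Gauss's lemma, $v$ extends to a
valuation on rational functions. A series $\sum_{k\ge0}c_ku^k$ with
$c_k\in\Q(z)[y]$ is \emph{bounded} if $v(c_k)\ge-k/(\ell-1)$ for all $k$. Put
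\[
T=-u^{\ell-1}/\ell .
\]
The bounded series are exactly the sums
$\sum_{m\ge0}\sum_{0\le k<\ell-1}c_{m,k}T^mu^k$ with $v(c_{m,k})\ge0$. They form
a ring, and all congruences between series are taken in this ring. Modulo
$\ell$, $T$ is a free power series variable and $u^{\ell-1}=0$. We write $\bar f$
for the part of $f$ of degree less than $\ell-1$ in $u$, reduced modulo $\ell$.
The map $f\mapsto\bar f$ is reduction modulo $(\ell,T)$, so it is a ring
homomorphism.

Throughout, the integers $m$ and $g_0$ are defined by
\[
2g=m(\ell-1)+2g_0,\qquad 0\le 2g_0<\ell-1 .
\]
Thus the coefficient of $T^mu^{2g_0}$ in $f$ is $(-\ell)^m[u^{2g}]f$.

Since $v(k!)\le(k-1)/(\ell-1)$, the monomial $u^{k-1}/k!$ is bounded for
$k\ge1$. Put
\[
\ep(x)=(1-e^{-ux})/u .
\]
Then $\ep(x)/x$, its reciprocal, and $e^{\pm ux}$ are bounded. Let
$A(x)\in\Z[x][[T]]$ be the solution of
\[
A=x+TA^\ell .
\]
Modulo $\ell$ we have
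$A(x)\equiv\sum_{k\ge0}T^{(\ell^k-1)/(\ell-1)}x^{\ell^k}$, which is additive in
$x$. Put $\sigma=A(1)$, so that $A(c)\equiv c\sigma$ for every $\ell$-integral
number $c$. For integers $c,k\ge0$, Lagrange inversion gives
\begin{equation}\label{fuss}
[T^k]\sigma^c=\binom{c+\ell k}{k}-\ell\binom{c+\ell k-1}{k-1}
\equiv\binom{c+\ell k}{k}\pmod\ell .
\end{equation}

\begin{lemma}\label{exp}
\textup{(a)} $\ep(x)\equiv\bar\ep(A(x))\pmod\ell$.

\textup{(b)} Modulo $\ell^N$, the series $(e^{ux}-1)/u$ is a polynomial in $u$,
$T$ and $A(x)$.
\end{lemma}

\begin{proof}
(a) Let $k\ge1$ have base $\ell$ digits $k_0,k_1,\dots$ with sum $s$. Then
$\nu=v(k!)$ equals $(k-s)/(\ell-1)=\sum_ik_i(\ell^i-1)/(\ell-1)$.
Stickelberger's congruence $k!/(-\ell)^\nu\equiv\prod k_i!$ gives
$u^{k-1}/k!\equiv u^{s-1}T^\nu/\prod k_i!$, which vanishes if $s\ge\ell$. By the
multinomial theorem,
$(e^{ux}-1)/u\equiv\sum_{s=1}^{\ell-1}u^{s-1}A(x)^s/s!$. Now replace $x$ by $-x$.

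(b) Write $\exp(X+X^\ell/\ell)=\sum\vartheta_kX^k$. Then
\[
\bigl(e^{u(X-TX^\ell)}-1\bigr)/u=\sum_{k\ge1}\vartheta_ku^{k-1}X^k ,
\]
so each $\vartheta_ku^{k-1}$ is bounded. By Dwork's theorem
$v(\vartheta_k)+k/(\ell-1)\to\infty$, so the sum is finite modulo $\ell^N$. Take
$X=A(x)$.
\end{proof}

\subsection{The Hurwitz generating series and the $n$-point series}
Let
\[
P_{g,n}(z)=\int_{\cmbar_{g,n}}\frac{1-\la_1+\dots+(-1)^g\la_g}{\prod_i(1-z_i\psi_i)},
\]
with the conventions $P_{0,1}=z_1^{-2}$ and $P_{0,2}=Z^{-1}$. Its part of degree
$3g-3+n$ is
\[
F_{g,n}(z)=\sum\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g\,z_1^{k_1}\cdots z_n^{k_n}.
\]
Put $P_n=\sum_gu^{2g}P_{g,n}$ and $F_n=\sum_gu^{2g}F_{g,n}$. The string equation
is $P_{n+1}(z,0)=ZP_n(z)$.

Let $\al=(\al_1,\dots,\al_n)$ be a list of positive integers with sum $d$. A
genus $g$ cover with profile $\al$ has $r=d+n+2g-2$ simple branch points. With
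$\kappa(a)=a^a/a!$, the formula of \cite{elsv} is
\begin{equation}\label{elsv}
\#\Aut(\al)\,\frac{H^g_\al}{r!}=P_{g,n}(\al)\prod_i\kappa(\al_i).
\end{equation}
Let $H_g=\sum_\al H^g_\al\,p_\al x^d/r!$, summed over partitions. Let
$\phi_k(s,p)=\sum_{a\ge1}a^k\kappa(a)p_as^a$, where $s=xe^{\phi_0(s,p)}$.

\begin{theorem}[{\cite[Theorem 3.2]{gjv}}]\label{GJV}
For $g\ge2$,
\[
H_g=\sum_\theta\frac{K^g_\theta}{\#\Aut(\theta)}\,
\frac{\prod_i\phi_{\theta_i}(s,p)}{(1-\phi_1(s,p))^{2g-2+l(\theta)}},
\qquad K^g_\theta=[z^\theta]P_{g,l(\theta)},
\]
where $\theta$ runs over partitions with all parts at least $2$, and $l(\theta)$
is the number of parts. The sum is finite.
\end{theorem}

We use two normalizations:
\[
R^g_\al=d\,P_{g,n}(\al),\qquad\qquad
Q_n=\frac{Z\,P_n}{\prod_iS(uz_i)^{z_i-1}} .
\]
With $D=x\,\partial/\partial x$, the numbers $R^g_\al$ are the coefficients of
the rooted series $DH_g$, viewed as an exponential series in the variables
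$\kappa(a)p_ax^a$. Write $R_\al(u)=\sum_gR^g_\al u^{2g}$.

The denominator of $Q_n$ is a product of one-point series, since
$z^2P_1=S(uz)^{z-1}$ by \cite{fp} or by Proposition~\ref{ordering} below. Thus
$Q_1=1/z_1$. For $n\ge2$ the coefficients of $Q_n$ are polynomials in $z$, and
for $n\ge3$ they are divisible by $Z$.

\subsection{Sums over orderings}
For an ordering $\pi=(\pi_1,\dots,\pi_n)$ of $\{1,\dots,n\}$, put
$\Delta_\pi=\prod_{k<n}(y_{\pi_k}-y_{\pi_{k+1}})$. Let $b_i^\pi$ be the sum of
the $z_j$ over the letters $j$ that precede $i$, and put
$w_i^\pi=e^{-ub_i^\pi}\ep(z_i)$ and $w_i=w_i^{\id}$. We consider two families of
weights,
\[
f_\pi=\exp\Bigl(\sum_iw_i^\pi y_i\Bigr)\qquad\text{and}\qquad
f_\pi=\exp\Bigl(\frac u2\sum_{i\text{ precedes }j}z_iz_jy_{ij}\Bigr),
\]
which we call the \emph{Hurwitz case} and the \emph{Gaussian case}. In both, put
\[
\Psi_n(y;z)=u^{1-n}\sum_\pi f_\pi/\Delta_\pi .
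\]

Both families have the \emph{merging property}: if $i$ and $j$ are adjacent in
$\pi$ and $y_i=y_j$, then $f_\pi$ is the weight of the ordering in which they are
replaced by one letter with parameter $z_i+z_j$. Exchanging $i$ and $j$ therefore
cancels the poles along $y_i=y_j$, and $\Psi_n$ is a power series in $y$.

Let $\cG$ be the expectation for independent formal Gaussian variables $y_i$ of
variance $-1/z_i$. It sends $y_i^{2k}$ to $(2k-1)!!\,(-z_i)^{-k}$ and odd powers
to $0$. Buryak's formula \cite{bu}, in the form given by Alexandrov, Hern\'andez
Iglesias and Shadrin \cite[Theorem 2.1 and Proposition 3.1]{ahs}, says that in
the Gaussian case
\begin{equation}\label{buryak}
F_n=\frac{e^{u^2Z^3/24}}{Z\,z_1\cdots z_n}\,\cG[\Psi_n].
\end{equation}
(It is stated there with $u=1$, and $u$ is restored by homogeneity.) We need a
counterpart for Hurwitz numbers. The passage from cycles to orderings in its
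proof is modelled on \cite[Section 4]{ahs}.

\begin{proposition}\label{ordering}
In the Hurwitz case, with $y^{\al-1}=\prod_iy_i^{\al_i-1}$,
\[
R_\al(u)\prod_i\al_i\kappa(\al_i)=e^{u\binom d2}\,[y^{\al-1}]\Psi_n(y;\al).
\]
\end{proposition}

\begin{proof}
Let $J=u^{d+n-2}P_n(\al)\prod\al_i\kappa(\al_i)$. The operator formula of
Okounkov and Pandharipande (\cite{op}; see also \cite[Sections 2.2--2.3]{dkoss})
expresses $J$ as a connected correlator on the infinite wedge space:
\begin{equation}\label{operator}
J=\Bigl\langle\prod_{i=1}^n\sum_{k\ge0}\frac{\varsigma(u\al_i)^k}{k!}\,
\mathcal E_{k-\al_i}(u\al_i)\Bigr\rangle^{\!\circ}.
\end{equation}
Here $\sum_ky_i^{-k}\mathcal E_k(u\al_i)$ is the product of fermion fields
$\psi(y_i^+)\psi^*(y_i^-)$, where $y_i^\pm=y_ie^{\pm u\al_i/2}$. By Wick's
theorem the correlator of these products is
$\det\bigl((y_i^+y_j^-)^{1/2}/(y_i^+-y_j^-)\bigr)$, expanded in
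$|y_1|\gg\dots\gg|y_n|$. Its connected part is
\[
C=-\sum_{n\text{-cycles }c}\ \prod_i\frac{y_i}{y_i^--y_{c(i)}^+},
\]
and $J=[y^\al]\,C\exp\bigl(\sum_i\varsigma(u\al_i)y_i\bigr)$.

Consider the cycle $(1\,2\cdots n)$. Put
$Y_i=y_ie^{u(\al_1+\dots+\al_{i-1}+\al_i/2)}$ and $Y_{n+1}=e^{ud}Y_1$. The
differences $Y_i-Y_{i+1}$ add up to $-Y_1e^{ud/2}\varsigma(ud)$, so this cycle
contributes
\[
-\frac{e^{ud/2}\,Y_1\cdots Y_n}{\prod_{i=1}^n(Y_i-Y_{i+1})}
=\frac1{\varsigma(ud)}\sum_{k=1}^n
\frac{Y_2\cdots Y_k}{\prod_{i<k}(Y_i-Y_{i+1})}\cdot
\frac{Y_{k+1}\cdots Y_n}{\prod_{i>k}(Y_i-Y_{i+1})}.
\]
The first factor of the $k$th summand has degree $0$, so in it we may multiply
$Y_1,\dots,Y_k$ by $e^{ud}$. The summand is then the degree $0$ function
$y_2\cdots y_n/\Delta_\pi$ for $\pi=(k+1,\dots,n,1,\dots,k)$, evaluated at the
arguments $y_ie^{u(b_i^\pi+\al_i/2)}$. The other cycles are obtained by
relabelling $2,\dots,n$, and every ordering arises once.

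In the term of $\pi$, replace $y_i$ by $y_ie^{-u(b_i^\pi+\al_i/2)}/u$. Since
$\sum_i\al_i(b_i^\pi+\al_i/2)=d^2/2$, we obtain
\[
\varsigma(ud)\,J=u^{d+n-1}e^{ud^2/2}\,[y_1y^{\al-1}]\Psi_n .
\]
Any index $i$ can play the role of $1$. Multiply the $i$th of these equations by
$\al_i$ and add. On the right we get the coefficient of $y^{\al-1}$ in
$\sum_i\partial\Psi_n/\partial y_i$. This series is $\ep(d)\Psi_n$, because
$\sum_iw_i^\pi=\ep(d)$ and $\Delta_\pi$ is translation invariant. Finally,
$u\,\ep(d)=e^{-ud/2}\varsigma(ud)$.
\end{proof}

\subsection{Forest expansions}
All graphs have vertex set $\{1,\dots,n\}$, and an edge is written $ij$ with
$i<j$. Let $\chi_{ij}(\pi)$ be $1$ if $j$ precedes $i$, and $0$ otherwise. For a
graph $\Gamma$, let $\chi_\Gamma$ and $y_\Gamma$ be the products of the
$\chi_{ij}$ and of the $y_{ij}$ over its edges. The ideas in the next lemma are
due to Greene \cite{gr} and to Boussicault and F\'eray \cite{bf}.

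\begin{lemma}\label{forest}
\textup{(a)} For a forest $\Gamma$, the sum
$\sum_\pi\chi_\Gamma(\pi)/\Delta_\pi$ is $(-1)^{n-1}/y_\Gamma$ if $\Gamma$ is a
tree, and $0$ otherwise.

\textup{(b)} For any graph $G$, $\chi_G$ is an integer combination of the
$\chi_\Gamma$ with $\Gamma\subseteq G$ a forest.

\textup{(c)} There are polynomials $c_\Gamma\in\Z[q_{ij}]$ with
$c_\Gamma(1,\dots,1)=1$ such that, for all $\pi$,
\[
\prod_{i<j}q_{ij}^{\chi_{ij}(\pi)}
=\sum_{\text{forests }\Gamma}\chi_\Gamma(\pi)\,c_\Gamma(q)\prod_{ij\in\Gamma}(q_{ij}-1).
\]
\end{lemma}

\begin{proof}
(a) Inserting a letter $i$ between consecutive letters $a,b$ multiplies
$1/\Delta$ by $1/y_{ib}-1/y_{ia}$, where a term is omitted if that neighbour is
missing. These factors add up to $1/y_{ij}$ over the positions before a letter
$j$, to $1/y_{ji}$ over the positions after $j$, and to $0$ over all positions.
Now remove leaves one at a time.

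(b) Suppose that $G$ contains a cycle. Traverse it, and let $C^+$ and $C^-$ be
the sets of edges along which the label increases and decreases. No ordering puts
every vertex of the cycle before the next one, so
$\prod_{C^+}(1-\chi_{ij})\prod_{C^-}\chi_{ij}=0$. Multiplying by the $\chi_{ij}$
of the remaining edges expresses $\chi_G$ through proper subgraphs. Use
induction.

(c) Expand $\prod(1+(q_{ij}-1)\chi_{ij})$, and apply (b) to the graphs that are
not forests.
\end{proof}

Define commuting operators $X_{ij}$, which preserve bounded series, as follows. In
the Gaussian case $X_{ij}$ is multiplication by $z_iz_jy_{ij}$. In the Hurwitz
case
\[
X_{ij}=z_jD_i-z_iD_j,\qquad D_i=y_i\,\partial/\partial y_i+w_iy_i .
\]
Since $e^{cD_i}1=\exp(w_iy_i(e^c-1))$, in both cases
\begin{equation}\label{inversions}
f_\pi/f_{\id}=\Bigl(\prod_{i<j}e^{-u\chi_{ij}(\pi)X_{ij}}\Bigr)1 .
\end{equation}
By Lemma~\ref{forest}, the series $W=\Psi_n/f_{\id}$ is therefore
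\begin{equation}\label{trees}
W=\sum_{\text{trees }\Gamma}\frac1{y_\Gamma}
\Bigl(c_\Gamma(e^{-uX})\prod_{ij\in\Gamma}\ep(X_{ij})\Bigr)1 .
\end{equation}
More generally, for a forest $\Gamma$ with $k$ components, put
\[
W_\Gamma=\frac{(-1)^{n-k}y_\Gamma}{u^{k-1}f_{\id}}
\sum_\pi\frac{\chi_\Gamma(\pi)f_\pi}{\Delta_\pi},
\]
so that $W_\emptyset=W$.

\begin{lemma}\label{WGamma}
The series $W_\Gamma$ is bounded, with coefficients in $\Q[y,z]$. If the $y_i$
are given a common value $y_{(I)}$ on each component $I$ of $\Gamma$, then
$f_{\id}W_\Gamma$ becomes $\Psi_k\bigl((y_{(I)});(z_I)\bigr)$.
\end{lemma}

\begin{proof}
If $ij\notin\Gamma$, exchanging adjacent letters $i$ and $j$ does not change
$\chi_\Gamma$, so the simple poles along $y_i=y_j$ cancel. The other poles are
removed by $y_\Gamma$. Hence the coefficients are polynomials.

By \eqref{inversions},
\[
\sum_\pi\frac{\chi_\Gamma f_\pi}{f_{\id}\Delta_\pi}
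=\sum_G\Bigl(\sum_\pi\frac{\chi_{\Gamma\cup G}}{\Delta_\pi}\Bigr)
\Bigl(\prod_{ij\in G}\bigl(-u\,\ep(X_{ij})\bigr)\Bigr)1 .
\]
By Lemma~\ref{forest} the inner sum vanishes unless $\Gamma\cup G$ is connected,
and then $G$ has at least $k-1$ edges. So $W_\Gamma\prod_{i<j}y_{ij}$ is bounded,
and $W_\Gamma$ is bounded by Gauss's lemma.

Finally, let $ij\in\Gamma$. Multiplying by $-y_{ij}$ and setting $y_i=y_j$ keeps
only the orderings in which $j$ immediately precedes $i$. By the merging property
the result is the corresponding sum for the forest with $ij$ contracted, the
other edges imposing the same precedences as before. Repeat this for every edge.
\end{proof}

\section{Structure theorems for $H$, $Q$ and $F$}\label{structure}

\subsection{The integral form of $H$}
Take the Hurwitz case, and let $\cP$ be the linear map
\[
\cP\colon\ \prod_iy_i^{k_i}\longmapsto\prod_i\fall{(z_i-1)}{k_i}\,w_i^{-k_i}.
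\]
It preserves boundedness. When $z=\al$, the coefficient of $y^{\al-1}$ in
$f_{\id}W$ is $\cP[W]\prod w_i^{\al_i-1}/(\al_i-1)!$. Also
$w_i=z_iS(uz_i)e^{-u(b_i^{\id}+z_i/2)}$. Proposition~\ref{ordering} thus becomes
\begin{equation}\label{Qformula}
Q_n=\frac{e^{u\sum_i(n-i)z_i}}{z_1\cdots z_n}\,\cP[W].
\end{equation}
Each coefficient of \eqref{Qformula} in $u$ is an equation between rational
functions of $z$. It holds at all positive integers, and so it holds identically.

\begin{theorem}[Integrality]\label{integral}
\textup{(a)} For $n\ge2$, $\mu_g\,[u^{2g}]Q_n\in\Z[z]$.

\textup{(b)} For $g\ge1$, the least common denominator of the numbers $R^g_\al$
is $\mu_g$. So is that of the numbers $P_{g,n}(\al)$ with $n\ge3$.
\end{theorem}

\begin{proof}
By \eqref{Qformula} and Lemma~\ref{WGamma}, $Q_n$ is bounded for every $\ell$.
This proves (a), and the same statement for $Q_n/Z$ when $n\ge3$. For a positive
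integer $a$, the series
\begin{equation}\label{onepoint}
S(ua)^{a-1}=e^{u\binom a2}\bigl(\ep(a)/a\bigr)^{a-1}
\end{equation}
is bounded. So $\mu_g$ is a common denominator in (b) when $n\ge2$.

For $N\ge2$, Proposition~\ref{ordering} gives
\begin{equation}\label{special}
R^g_{(N+1)}=(N+1)^{2g-1}[u^{2g}]S(u)^N,\qquad
R^g_{(N-1,1)}=(N-1)^{2g}[u^{2g}]S(u)^N .
\end{equation}
For the second formula, use
$\Psi_2(y_1,0;a,1)=\bigl(e^{\ep(a)y_1}-e^{e^{-u}\ep(a)y_1}\bigr)/(uy_1)$.
The series $S(u)^N=e^{uN/2}\ep(1)^N$ is bounded unless $\ell=2$ and $N$ is odd.
In that case $v((2k+1)!)\le2k-1$ for $k\ge1$ gives
$v([u^{2g}]S(u)^N)\ge1-4g$, while $2^{2g-1}$ divides $(N+1)^{2g-1}$. Hence
$\mu_g$ is a common denominator for $n=1$ as well.

It remains to show that $\ell^m$ occurs. Suppose that $\ell$ is odd or $N$ is
even. Lemma~\ref{exp}(a) gives $S(u)^N\equiv\sigma^N\,\overline{S^N}(\sigma u)$,
so by \eqref{fuss}
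\[
(-\ell)^m[u^{2g}]S(u)^N\equiv\binom{N+2g_0+\ell m}{m}[u^{2g_0}]S(u)^N\pmod\ell .
\]
If $\ell=2$, then $g_0=0$ and $m$ is even. Take $N\equiv-m$ modulo a high power
of $2$, and the right side is $1$. If $\ell$ is odd, take
$N\equiv-1-2g_0-\ell m$ modulo a high power of $\ell$. The binomial coefficient
is then congruent to $\pm1$. The other factor is a polynomial in $N$ with
$\ell$-integral coefficients, so it is congruent to the unit
\[
\operatorname{Res}_{u=0}\frac{du}{\varsigma(u)^{2g_0+1}}
=4^{-g_0}\binom{-1/2}{g_0}.
\]
In either case one of $N\pm1$ is prime to $\ell$, so one of the numbers
\eqref{special} has valuation $-m$. By the string equation, so does
$P_{g,3}(N+1,0,0)$ or $P_{g,3}(N-1,1,0)$. Replacing the zeros by a high power of
$\ell$ does not change this valuation.
\end{proof}

\subsection{Structure theorem for the constants}
Put $a_i=A(z_i)$, so that
\[
a_i=z_i+Ta_i^\ell .
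\]
These series play the part that $s$ plays in Theorem~\ref{GJV}.

\begin{theorem}[Rationality in all genera]\label{rational}
For every prime $\ell$ and all $n,N\ge1$, there are polynomials $U,V$ over $\Z$,
with $V(0,z,z)\not\equiv0\pmod\ell$, such that
\[
Q_n\equiv\frac{U(u,z,a)}{V(u,z,a)}\pmod{\ell^N}.
\]
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the ring of bounded series with coefficients in $\Q(z)$,
modulo $\ell^N$. An element is a unit exactly when its constant term has
valuation $0$. Call an element \emph{rational} if it has the stated form $U/V$.
The rational elements form a subring, and the inverse of a rational unit is
rational. This subring contains $T=(a_1-z_1)/a_1^\ell$. By Lemma~\ref{exp}(b) it
also contains $(e^{\pm uz_i}-1)/u$ and $w_i^{\pm1}$.

Put $L=\ell^N$ and $\eta_i=\fall{(z_i-1)}{L}w_i^{-L}$, and let
\[
\mathcal A=\mathcal R[y]/(y_1^L-\eta_1,\dots,y_n^L-\eta_n),
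\]
with the monomials of degree less than $L$ in each variable as a basis. Since
$\mathcal A$ is $T$-adically complete, every bounded series has an image in it.
We evaluate \eqref{trees} and \eqref{Qformula} in $\mathcal A$, and check that
each ingredient has a matrix with rational entries.

\emph{The map $\cP$.} We have
$\fall{(x+1)}{L}-\fall{x}{L}=L\fall{x}{L-1}\equiv0$. Hence
$\cP[y_i^Lf]=\eta_i\cP[f]$ in $\mathcal R$. So $\cP$ is defined on $\mathcal A$,
and its values on the basis are rational.

\emph{Division by $y_{ij}$.} The constant term of $\eta_i$ is
$(1-z_i^{1-\ell})^{L/\ell}$ modulo $\ell$, so $\eta_i-\eta_j$ is a rational unit.
Thus $y_{ij}$ has the inverse $(\eta_i-\eta_j)^{-1}\sum_{k<L}y_i^ky_j^{L-1-k}$.

\emph{The operators $\ep(X_{ij})$.} The operator $D_i$ commutes with $y_i^L$
modulo $L$, so it acts on $\mathcal A$, with a rational matrix. The identity
$\fall{D_i}{\ell}=y_i^\ell(\partial/\partial y_i+w_i)^\ell$ gives
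\begin{equation}\label{frob}
D_i^\ell-D_i\equiv(w_iy_i)^\ell\pmod\ell .
\end{equation}
Put $E_i=D_i-z_i$. Modulo $\ell$, the product of the $E_i-k$ over any $L$
consecutive integers $k$ is
\[
\bigl((w_iy_i)^\ell-z_i^\ell+z_i\bigr)^{L/\ell}\equiv w_i^L(y_i^L-\eta_i).
\]
Such a product therefore maps $\mathcal A$ into $\ell\mathcal A$, and
$\fall{E_i}{k}=0$ on $\mathcal A$ for $k\ge NL$. It follows that the binomial
expansion
\[
\frac{e^{\pm uz_jE_i}-1}{u}
=\sum_{k\ge1}\frac{u^{k-1}}{k!}\Bigl(\frac{e^{\pm uz_j}-1}{u}\Bigr)^k\fall{E_i}{k}
\]
is a finite sum on $\mathcal A$, with a rational matrix. Since
$X_{ij}=z_jE_i-z_iE_j$, the operators $e^{-uX_{ij}}$ and $\ep(X_{ij})$ have
rational matrices too.
\end{proof}

\subsection{Reduction modulo $\ell$}
For $N=1$ the answer can be made explicit. From here to the end of the section,
congruences are modulo $\ell$. We treat the two cases together, with
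$a_i=A(z_i)$ in the Hurwitz case and $a_i=z_i$ in the Gaussian case.

\begin{proposition}\label{kernel}
Let $\rho_{ij}=A(a_ia_jy_{ij})-a_ia_jy_{ij}$. Then
\[
W(y;z)\equiv\sum_{\text{forests }\Gamma}c_\Gamma\bigl(1-u\bar\ep(\rho)\bigr)\,
\overline{W_\Gamma}(y;a)\prod_{ij\in\Gamma}\frac{\bar\ep(\rho_{ij})}{y_{ij}} .
\]
\end{proposition}

\begin{proof}
First let the $\rho_{ij}$ be indeterminates, and insert the factor
$\prod e^{-u\chi_{ij}(\pi)\rho_{ij}}$ in the term of $\pi$ in $W$. Expand the
result by Lemma~\ref{forest}(c), once with $q=e^{-u(X+\rho)}$ and once with
$q=e^{-u\rho}$. This gives
\begin{multline}\label{twoways}
\sum_{\text{trees }\Gamma}\frac1{y_\Gamma}
\Bigl(c_\Gamma(e^{-u(X+\rho)})\prod_{ij\in\Gamma}\ep(X_{ij}+\rho_{ij})\Bigr)1\\
=\sum_{\text{forests }\Gamma}c_\Gamma(e^{-u\rho})\,W_\Gamma
\prod_{ij\in\Gamma}\frac{\ep(\rho_{ij})}{y_{ij}} .
\end{multline}
Clear the denominators $y_{ij}$ and apply $f\mapsto\bar f$, to obtain an identity
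of polynomials in $y$, $z$ and $\rho$. Then substitute $a_i$ for $z_i$, and the
stated series for $\rho_{ij}$. Modulo $\ell$ these series involve only $\ell$th
powers of the $y_i$, so the substitution commutes with $\partial/\partial y_i$.
The right side of \eqref{twoways} becomes the right side of the proposition.

Let $X'_{ij}$ be the image of $X_{ij}$ under these operations. We claim that
$X'_{ij}+\rho_{ij}\equiv A(X_{ij})$. Given this, Lemma~\ref{exp}(a) shows that
the left side of \eqref{twoways} becomes \eqref{trees}, as required.

In the Gaussian case the claim is the definition of $\rho_{ij}$. In the Hurwitz
case, Lemma~\ref{exp}(a) and the additivity of $A$ give
$w_i(z)\equiv\bar w_i(a)$. Hence $X'_{ij}=a_jD_i-a_iD_j$. Also
$w_i^\ell\equiv a_i^\ell$, because $u^\ell\equiv0$. Iterating \eqref{frob} gives
$D_i^{\ell^k}\equiv D_i+\sum_{t=1}^k(a_iy_i)^{\ell^t}$. Substituting this in the
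series for $A$, we find
\begin{align*}
A(z_jD_i)&\equiv a_jD_i+\sum_{t\ge1}T^{(\ell^t-1)/(\ell-1)}(a_ia_jy_i)^{\ell^t}\\
&\equiv a_jD_i+A(a_ia_jy_i)-a_ia_jy_i .
\end{align*}
Subtracting the same formula with $i$ and $j$ exchanged proves the claim.
\end{proof}

\begin{theorem}[Tree formula]\label{treeformula}
Let $a_i=A(z_i)$, and let $\cP_0$ send $\prod y_i^{k_i}$ to
$\prod\fall{(z_i-1)}{k_i}a_i^{-k_i}$. If $2g=m(\ell-1)$, then
\[
(-\ell)^m[u^{2g}]Q_n\equiv\frac1{z_1\cdots z_n}\,[T^m]
\sum_{\text{trees }\Gamma}\cP_0\Bigl[\prod_{ij\in\Gamma}
\frac{A(a_ia_jy_{ij})}{y_{ij}}\Bigr]\pmod\ell .
\]
\end{theorem}

\begin{proof}
The coefficient of $u^k$ in $f_\pi/f_{\id}$ has degree at most $k$ in $y$. Hence
the constant term of $W_\Gamma$ in $u$ is independent of $y$. For
$\Gamma=\emptyset$, the terms of top degree in \eqref{trees} show that it is the
sum of $\prod z_iz_j$ over all trees. By Lemma~\ref{WGamma}, for general $\Gamma$
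it is therefore the sum of $\prod_{ij\in\Gamma'\setminus\Gamma}z_iz_j$ over the
trees $\Gamma'\supseteq\Gamma$. So modulo $(\ell,u)$, Proposition~\ref{kernel}
reads
\[
W\equiv\sum_{\text{trees }\Gamma'}\ \prod_{ij\in\Gamma'}
\Bigl(a_ia_j+\frac{\rho_{ij}}{y_{ij}}\Bigr).
\]
Modulo $(\ell,u)$ we also have $w_i\equiv a_i$. Apply \eqref{Qformula}.
\end{proof}

For the two remaining theorems we reduce further, modulo
$y_1^\ell,\dots,y_n^\ell$. Then $f_{\id}$ becomes bounded (we take $\ell$ odd in
the Gaussian case), and $f_{\id}(y;z)\equiv\bar f_{\id}(y;a)$. Moreover
$\rho_{ij}\equiv0$ and
$\bar\ep(\rho_{ij})/y_{ij}\equiv T(a_ia_j)^\ell y_{ij}^{\ell-1}$. Since
$y_{ij}^\ell\equiv0$, we may identify $y_i$ and $y_j$ in anything that multiplies
$y_{ij}^{\ell-1}$. Proposition~\ref{kernel} and Lemma~\ref{WGamma} now give
\begin{equation}\label{merge}
\Psi_n(y;z)\equiv\sum_{\text{forests }\Gamma}
\overline{\Psi_k}\bigl((y_{(I)});(a_I)\bigr)
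\prod_{ij\in\Gamma}T(a_ia_j)^\ell y_{ij}^{\ell-1}
\quad\bmod(\ell,y_1^\ell,\dots,y_n^\ell).
\end{equation}
Here $I$ runs over the $k$ components of $\Gamma$, $a_I=\sum_{i\in I}a_i$, and
$y_{(I)}$ is any $y_i$ with $i\in I$. Thus $y_{ij}^{\ell-1}$ acts as a delta
function. The resulting sums over set partitions resemble the diagonal terms in
Okounkov's formula for $F_n$ \cite{ok,ahs}.

We shall sum over the trees on a block $I$ by Cayley's formula,
\begin{equation}\label{cayley}
\sum_{\text{trees on }I}\ \prod_{ij}z_iz_j=z_I^{|I|-2}\prod_{i\in I}z_i .
\end{equation}

\subsection{Genus reduction for $H$}

\begin{theorem}\label{redH}
Let $\ell$ be any prime.

\textup{(a)} Suppose that no part of $\al$ is divisible by $\ell$. Let
$\al_i'\in\{1,\dots,\ell-1\}$ be the residue of $\al_i$, put
$\be_I=\sum_{i\in I}\al'_i-(|I|-1)\ell$, and let $r=d+n+2g-2$. Then
\[
(-\ell)^mR^g_\al\prod_i\kappa(\al'_i)\equiv
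\sum_{\nu=0}^m\binom{r+m-\nu}{m-\nu}\sum_{\cB}R^{g_0}_{\be}
\prod_{I\in\cB}\be_I^{|I|-1}\kappa(\be_I)\pmod\ell .
\]
The inner sum is over the set partitions $\cB$ of $\{1,\dots,n\}$ into $n-\nu$
blocks such that every $\be_I$ is positive, and $\be=(\be_I)_{I\in\cB}$.

\textup{(b)} If $g\ge1$ and $\ell$ divides $c$, then
$\ell^mR^g_{(\al,c)}\equiv d\,\ell^mR^g_\al\pmod\ell$ for every $\al$.
\end{theorem}

\begin{proof}
(a) First suppose that $\al=\al'$. Put $z=\al$ in \eqref{merge}, so that
$a_i\equiv\sigma\al_i$ and $a_I\equiv\sigma\be_I$, and take the coefficient of
$y^{\al-1}$. This is allowed because every exponent is less than $\ell$.

Consider a forest with $\nu$ edges and $k=n-\nu$ components. For $0\le t<\ell$ we
have $[y_i^t]\,y_{ij}^{\ell-1}\equiv y_j^{\ell-1-t}$. Removing leaves one at a
time gives, for any series $f$ in the $y_{(I)}$,
\[
[y^{\al-1}]\,y_\Gamma^{\ell-1}f\equiv\Bigl[\prod_Iy_{(I)}^{\be_I-1}\Bigr]f .
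\]
This is $0$ unless every $\be_I$ is positive. In that case $\be_I<\ell$, and the
$\be_I$ add up to $d-\ell\nu$.

By \eqref{cayley}, the factors $T(a_ia_j)^\ell$, summed over the forests whose
components are the blocks of $\cB$, contribute
$(T\sigma^{2\ell})^\nu\prod_i\al_i\prod_I\be_I^{|I|-2}$. From the definition of
$\Psi_k$,
\[
\overline{\Psi_k}(y;\sigma\be)
=\sigma^{2k-2}\,\overline{\Psi_k}(\sigma y;\be)\big|_{u\mapsto\sigma u}.
\]
For an integer $t$, Lemma~\ref{exp}(a) gives
$e^{ut}\equiv\overline{e^{ut}}|_{u\mapsto\sigma u}$. This depends only on $t$
modulo $\ell$, and is $1$ if $\ell=2$. So the exponential factors of
Proposition~\ref{ordering} for $\al$ and for $\be$ agree. The total power of
$\sigma$ is
\[
2\ell\nu+(2k-2)+(d-\ell\nu-k)=d+n-2+(\ell-1)\nu .
\]
Apply Proposition~\ref{ordering} on both sides and divide by $\prod\al_i$:
\begin{equation}\label{allgenus}
R_\al(u)\prod_i\kappa(\al'_i)\equiv\sigma^{d+n-2}\sum_{\cB}
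(T\sigma^{\ell-1})^{n-|\cB|}\,\overline{R_\be}(\sigma u)
\prod_{I\in\cB}\be_I^{|I|-1}\kappa(\be_I).
\end{equation}

Now let $\al$ be general. By Theorem~\ref{integral}(a), or because $Q_1=1/z_1$,
we have $Q_n(\al)\equiv Q_n(\al')$. For $c$ prime to $\ell$,
Lemma~\ref{exp}(a) gives $\ep(c)/c\equiv\sigma(1+uf)$, where $f$ depends only on
the residue of $c$. Also $(1+uf)^\ell\equiv1$. By \eqref{onepoint},
$S(uc)^{c-1}$ is thus congruent to $\sigma^{c-1}$ times a series that depends
only on that residue. Hence
$R_\al(u)\equiv\sigma^{\sum(\al_i-\al'_i)}R_{\al'}(u)$, and \eqref{allgenus}
holds for $\al$ as written.

Take the coefficient of $T^mu^{2g_0}$. By \eqref{fuss},
\[
[T^{m-\nu}]\,\sigma^{d+n-2+2g_0+(\ell-1)\nu}\equiv\binom{r+m-\nu}{m-\nu},
\]
which proves (a).

(b) Here \eqref{onepoint} gives $S(uc)^{c-1}\equiv1$. By
Theorem~\ref{integral}(a) and the string equation,
$Q_{n+1}(\al,c)\equiv Q_{n+1}(\al,0)=d\,Q_n(\al)$.
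\end{proof}

\subsection{Genus reduction for $F$}

\begin{theorem}\label{redF}
Let $\ell=2h+1\ge5$ be prime, and put $\gamma=2^hh!$. Then $\ell^mF_{g,n}$ is
$\ell$-integral, and
\[
(-\ell)^mF_{g,n}(z)\equiv\gamma^m\sum_{\cB}F_{g_0,n-m}\bigl((z_I)_{I\in\cB}\bigr)
\prod_{I\in\cB}\Bigl(z_I^{\ell(|I|-1)-h}\prod_{i\in I}z_i^h\Bigr)\pmod\ell,
\]
where $\cB$ runs over the set partitions of $\{1,\dots,n\}$ into $n-m$ blocks.
The sum is empty if $n\le m$.
\end{theorem}

\begin{proof}
For $k\ge h$ we have $v(k!)<k/2h<\lfloor k/h\rfloor$. So $e^{u^2Z^3/24}$ is
bounded, and is congruent to its part of degree less than $\ell-1$. By
\eqref{buryak} and Lemma~\ref{WGamma}, $F_n$ is bounded.

Gaussian moments of order at least $\ell$ vanish modulo $\ell$, so we may apply
$\cG$ to \eqref{merge}. Let $i$ be a leaf of $\Gamma$ attached to $j$. The
variable $y'=(z_iy_i+z_jy_j)/(z_i+z_j)$ has variance $-1/(z_i+z_j)$. It is
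independent of $y_{ij}$, which has variance $-(z_i+z_j)/(z_iz_j)$, and $y_j-y'$
is a multiple of $y_{ij}$. Hence, for $f$ not involving $y_i$,
\[
\cG\bigl[y_{ij}^{\ell-1}f(y_j)\bigr]\equiv
(-1)^h(\ell-2)!!\,\Bigl(\frac{z_i+z_j}{z_iz_j}\Bigr)^h\,\cG[f(y')].
\]
Here $(-1)^h(\ell-2)!!\equiv(\ell-1)!!=\gamma$. Removing all the leaves in turn,
a component $I$ contributes $\gamma^{|I|-1}(z_I/\prod_{i\in I}z_i)^h$ and leaves
a single variable of variance $-1/z_I$. With \eqref{cayley}, we obtain
\[
\cG[\Psi_n]\equiv\sum_{\cB}(\gamma T)^{n-|\cB|}\,
\overline{\cG[\Psi_{|\cB|}]}\bigl((z_I)\bigr)
\prod_{I\in\cB}\Bigl(z_I^{\ell(|I|-2)+h}\prod_{i\in I}z_i^{h+1}\Bigr).
\]
Apply \eqref{buryak} on both sides, and take the coefficient of $T^mu^{2g_0}$.
\end{proof}

\section{Consequences and applications}\label{apps}

\subsection{Consequences for Theorem~\ref{GJV}}
By the exponential formula, \eqref{allgenus} is a change of variables in the
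Hurwitz series.

\begin{corollary}\label{subst}
Let $\ell=2h+1$ be an odd prime and let $0\le g_0<h$. Set $x=1$, and
$p_a=\tilde p_a=0$ for $a\ge\ell$. For $1\le b<\ell$ put
\[
\tilde p_b=\sum_{k=1}^{\ell-b}\frac{(bT\sigma^{\ell-1})^{k-1}}{k!}\,
[t^{\ell-b}]\Bigl(\sum_{a=1}^{\ell-1}\sigma^{a+1}p_at^{\ell-a}\Bigr)^k .
\]
Then, on the coefficients of the monomials $T^m\prod_ap_a^{k_a}/k_a!$,
\[
\sum_{m\ge0}(-\ell T)^m\,(DH_{g_0+mh})(p)\equiv
\sigma^{2g_0-2}\,(DH_{g_0})(\tilde p)\pmod\ell .
\]
\end{corollary}

Thus Theorem~\ref{GJV} in the single genus $g_0$ gives a closed form modulo
$\ell$ for infinitely many genera at once. For $\ell=3$ and $\ell=5$, only the
explicit series of genus $0$ and $1$ \cite[Section 3.3]{gjv} are needed.

Theorem~\ref{rational} also determines every integer $M_gK^g_\theta$ modulo
$\ell^N$. Indeed, $ZP_{g,n}$ is a sum of products of a coefficient
$[u^{2g'}]Q_n$ and one-point polynomials $z_i^2P_{g_i,1}(z_i)$, with
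$g'+\sum g_i=g$. The latter have denominators dividing $M_{g_i}$ by \cite{ho},
and $\mu_{g'}\prod M_{g_i}$ divides $M_g$.

\subsection{Applications}

\begin{example}[Simple Hurwitz numbers]
Let $N^g_d=d!\,H^g_{(1^d)}$ be the number of transitive factorizations of the
identity of $S_d$ into $2d+2g-2$ transpositions. By Theorem~\ref{integral},
$(2d+2g-2)!$ divides $\mu_gN^g_d$ for all $d\ge3$.

Two parts equal to $1$ never merge in Theorem~\ref{redH}. So for every prime
$\ell$,
\[
(-\ell)^m\frac{d\,N^g_d}{(2d+2g-2)!}\equiv
\binom{2d+2g-2+m}{m}\frac{d\,N^{g_0}_d}{(2d+2g_0-2)!}\pmod\ell .
\]
When $\ell-1$ divides $2g$, the last fraction is $d^{d-2}$. For instance,
$H^3_{(1^3)}=3280$. With $\ell=7$ the two sides are $-41/360$ and $33$, and both
are congruent to $5$.
\end{example}

\begin{example}[A merging term]
Take $\ell=3$, $g=1$ and $\al=(2,2)$, so that $r=6$ and $R^1_\al=4/3$. The left
side of Theorem~\ref{redH}(a) is $-16$. The partition into two blocks contributes
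$7\cdot4$, and the partition into one block, with $\be=(1)$, contributes $1$.
Both sides are congruent to $2$.
\end{example}

\begin{example}[Descendant integrals]
Let $\ell\ge5$ and $m\ge1$. When $n=m+1$, Theorem~\ref{redF} has a single term:
\[
(-\ell)^mF_{g,m+1}\equiv\frac{\gamma^m}{24^{g_0}g_0!}\,
(z_1\cdots z_{m+1})^h\,Z^{\ell m-h+3g_0-2}\pmod\ell .
\]
This is nonzero, so the normalization $\ell^m$, which is the one predicted in
\cite{lx}, cannot be lowered. For $\ell=5$ and $g=3$ the formula gives the
residues $2,3,2$ for $-5$ times the integrals
\[
\langle\tau_2\tau_6\rangle_3=\tfrac{77}{414720},\qquad
\langle\tau_3\tau_5\rangle_3=\tfrac{503}{1451520},\qquad
\langle\tau_4^2\rangle_3=\tfrac{607}{1451520},
\]
as one checks directly. For $\ell=5$, $g=2$ and $n=3$, the theorem gives
\[
-5F_{2,3}\equiv\frac3Z\sum_{i<j}z_i^2z_j^2(z_i+z_j)^3\pmod5 .
\]
The coefficient of $z_1^2z_2^2z_3^2$ on the right is congruent to $1$, in
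agreement with $\langle\tau_2^3\rangle_2=7/240$.
\end{example}

\subsection{Comments on what remains}
Theorem~\ref{redH} concerns the rooted numbers $dP_{g,n}(\al)$, so it does not
give the leading digit of $P_{g,n}(\al)$ when $\ell$ divides $d$. Also, we have
not found a formula reducing an individual constant that contains $\la_k$, $k>0$,
to Hodge integrals of genus $g_0$. Both quantities are covered by
Theorem~\ref{rational} and can be computed from \eqref{Qformula} and
Proposition~\ref{kernel}. When $g_0=0$, they are given by
Theorem~\ref{treeformula}.

\end{document}
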